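\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Htw}{\mathcal H_{\mathrm{tw}}(\mathcal C(\mathcal P))}
\newcommand{\DHred}{\mathcal{DH}_{\mathrm{red}}(\A)}
\newcommand{\Ug}{\mathrm U_t(\mathfrak g)}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\title{A direct proof of Bridgeland's theorem on Hall algebras of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the quantum group of an acyclic quiver embeds in the reduced Hall algebra of $\Z_2$-graded complexes, with equality exactly in the Dynkin case. The Ringel--Green theorem is not assumed; it comes out as a by-product.
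\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix a finite quiver $Q$ with no oriented cycles, and write $\A$ for its category of finite-dimensional representations over $\F_q$. Bridgeland \cite{Br} built an algebra $\DHred$ from $\Z_2$-graded complexes of projective objects of $\A$, and showed that it contains the quantum group $\Ug$ attached to $Q$, at $t=\sqrt q$.

His proof glues together two copies of the theorem of Ringel \cite{Ri} and Green \cite{Gr}, which places the positive half of $\Ug$ inside the Hall algebra of $\A$. Much of the work lies in that theorem. Its usual proof needs Green's formula, Lusztig's theorem that the Serre relations generate the radical of a certain bilinear form \cite{Lu}, and, in the Dynkin case, Gabriel's theorem and a PBW basis. Later treatments, due to Yanagida \cite{Ya}, Lu and Peng \cite{LP} and Zhang \cite{Zh}, identify the Hall algebra of complexes with a Drinfeld double. The passage from the double to $\Ug$ again rests on the Ringel--Green theorem.

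In this paper we show that none of these results is needed. The complexes themselves supply the structure that identifies the positive half.

\subsection{Main result}
We prove the following statement \cite[Theorem 1.1]{Br}; the definitions are recalled in Section \ref{background}.

\begin{thm}[Bridgeland]\label{main}
For every finite quiver $Q$ without oriented cycles and every prime power $q$, there is an injective algebra homomorphism
\[R\colon \Ug\longrightarrow\DHred,\qquad t=\sqrt q.\]
It is surjective if and only if the graph underlying $Q$ is a simply-laced Dynkin diagram.
\end{thm}

Dynkin diagrams are allowed to be disconnected. The proof turns on a single identity. The representations of $Q$ span a subalgebra $\HH\subset\DHred$ with a positive definite inner product. Let $r_i$ and $r_i'$ be adjoint to right and left multiplication by the class $E_{S_i}$ of a simple representation, and let $F_{S_i}$ be the shift of this class. Then
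\[[x,F_{S_i}]=K_{-\alpha_i}\,r_i'(x)-r_i(x)\,K_{\alpha_i}\qquad(x\in\HH).\]
Commutators are derivations, so $r_i$ and $r_i'$ obey a Leibniz rule. This takes the place of Green's formula, and together with positivity it gives the Serre relations without any counting.

Now consider a further relation among the $E_{S_i}$, or a further generator of $\HH$, of lowest degree $\alpha\neq0$. In either case it can be taken to be killed by all $r_i$ and $r'_i$, and this forces $(\alpha,\alpha)\le 0$. So in the Dynkin case there is no further generator. For a relation, the antipode of the free algebra also gives $(\alpha,\alpha)=2\hgt\alpha>0$. So there is never a further relation.

\subsection{Assumptions}
We take for granted the associativity of Hall algebras and elementary homological algebra. The only deeper input is the classification of representations of extended Dynkin quivers, stated in Section \ref{tame}. It is used once, to show that $R$ is not surjective outside the Dynkin case. Nothing is assumed about $\Ug$ beyond its presentation, not even its triangular decomposition. We also make no use of derived categories, minimal resolutions, Ore localization, or a coproduct on a Hall algebra.

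Lemmas \ref{serre}--\ref{notonto} amount to a proof of the Ringel--Green theorem. A reader content to quote that theorem, as the earlier proofs do, needs only Section \ref{complexes} and the few lines of Section \ref{final}.

\subsection{Sources}
Lemmas \ref{split} and \ref{basis}, the elements $E_A$, and formula \eqref{EE} rework material from \cite{Br}. Equivalent forms of \eqref{EF} occur in \cite{LP,Zh}. Lin and Peng \cite{LiP} observed that Green's formula follows from the associativity of a Hall algebra of complexes, and our Leibniz rule is an easy instance of that idea. The inner product is Green's, and the use of its positivity in Lemma \ref{onto} is due to Sevenhant and Van den Bergh \cite{SV}. The operators on the free algebra, and the subalgebra used in Lemma \ref{chamber}, are those of \cite[Chapters 1 and 38]{Lu}.

Lemma \ref{kernel} is a quantum form of the theorem of Gabber and Kac \cite{GK}. It follows their plan of playing a quadratic equation against the inequalities $(\alpha,\alpha_i)\le0$, with the antipode replacing the Casimir operator. Fang \cite{Fa} obtains such an equation for Nichols algebras from the centre of the braid group. Finally, the elements whose existence we get by counting in Lemma \ref{notonto} are of the kind described explicitly by Hennecart \cite{He}.

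\subsection*{Notation}
Algebras are over $\C$, and $t=\sqrt q>1$. The vertices of $Q$ are $1,\dots,n$. We write $|X|$ for the size of a finite set $X$, and $|x|$ for the degree of a homogeneous element $x$. Formulas involving $|x|$ are extended linearly.

\section{Background}\label{background}

\subsection{Euler form}
The category $\A$ is hereditary: subobjects of projectives are projective. Let $\hat A\in K(\A)$ be the class of an object $A$ in the Grothendieck group. The classes $\alpha_i$ of the simple representations $S_i$ form a basis of $K(\A)$, and so do those of the indecomposable projectives. Put $\hgt(\sum m_i\alpha_i)=\sum m_i$. The Euler form and its symmetrization are
\[\la A,B\ra=\dim\Hom(A,B)-\dim\Ext^1(A,B),\qquad(\alpha,\beta)=\la\alpha,\beta\ra+\la\beta,\alpha\ra;\]
inside these brackets we omit hats on objects of $\A$. The numbers $a_{ij}=(\alpha_i,\alpha_j)$ form the Cartan matrix of $Q$. If $Q$ is Dynkin, this matrix is positive definite. If not, $Q$ has an extended Dynkin subquiver, which need not be full.

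\subsection{Quantum enveloping algebra}
The algebra $\Ug$ has generators $E_i,F_i,K_i^{\pm1}$. The $K_i$ are commuting units, and
\begin{equation}\label{rels}
K_iE_j=t^{a_{ij}}E_jK_i,\quad K_iF_j=t^{-a_{ij}}F_jK_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{t-t^{-1}}.
\end{equation}
The remaining relations say that the Serre elements
\[u_{ij}=\sum_{p=0}^{m}(-1)^p{m\brack p}\,\theta_i^{m-p}\theta_j\theta_i^{p},\qquad i\ne j,\quad m=1-a_{ij},\]
vanish under both substitutions $\theta_k\mapsto E_k$ and $\theta_k\mapsto F_k$. The coefficients are the usual quantum binomials formed from $[p]=(t^p-t^{-p})/(t-t^{-1})$.

\subsection{Hall algebra}
By a \emph{complex} we mean a pair of projectives $M_0,M_1\in\A$ with maps $d_i\colon M_i\to M_{i+1}$ ($i\in\Z_2$) satisfying $d^2=0$. Its class is $\hat M=\hat M_0-\hat M_1$. The shift $M^*$ is obtained by exchanging $M_0$ and $M_1$ and negating $d$. The associative algebra $\Htw$ has the isomorphism classes $[M]$ of complexes as a basis, with product
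\begin{equation}\label{def}
[M][N]=t^{\la M_0,N_0\ra+\la M_1,N_1\ra}\sum_{[L]}\frac{|\Ext^1(M,N)_L|}{|\Hom(M,N)|}\,[L].
\end{equation}
The subscript $L$ selects the extensions whose middle term is isomorphic to $L$. To obtain $\DHred$, invert $[M]$ for every acyclic $M$, and set $[M]=1$ for every acyclic $M$ with $M\cong M^*$. The shift induces an automorphism $x\mapsto x^*$ of both algebras.

We shall need one standard count. For $A,B,L\in\A$, the group $\Aut L$ acts on the exact sequences $0\to B\to L\to A\to0$. The orbits are the elements of $\Ext^1(A,B)_L$, and each stabilizer is isomorphic to $\Hom(A,B)$. So the number of these sequences is
\begin{equation}\label{count}
|\Aut L|\cdot|\Ext^1(A,B)_L|\,/\,|\Hom(A,B)|.
\end{equation}

\subsection{Extended Dynkin quivers}\label{tame}
Let $Q'$ be an extended Dynkin quiver with no oriented cycles, and let $\delta$ be its minimal positive imaginary root. The defect of a representation $X$ is the integer $\partial(X)=\la\delta,X\ra$, computed with the Euler form of $Q'$. Direct sums of indecomposables of defect zero are called regular. The following facts are classical \cite{DR}; they are collected, in a form valid over $\F_q$, in \cite[Section 1]{Hu}.
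\begin{itemize}
\item[(a)] An indecomposable of positive defect is determined up to isomorphism by its dimension vector.
\item[(b)] The regular representations form an exact abelian subcategory. They have no nonzero maps to indecomposables of negative defect.
\item[(c)] For $m\ge2$, the monic irreducible polynomials of degree $m$ over $\F_q$ index pairwise non-isomorphic simple objects of this subcategory, all of dimension vector $m\delta$.
\end{itemize}

\section{Hall algebras of complexes}\label{complexes}

In this section we find a basis of $\DHred$, compute two products, and deduce the commutator formula.

\subsection{Resolutions}
Call a complex $C$ a \emph{resolution} of $A$ if $d_0=0$ and $d_1$ is injective with cokernel $A$. For a projective $P$, let $K_P$ be the resolution of $0$ given by $\mathrm{id}\colon P\to P$.

\begin{lemma}\label{split}
Every complex $M$ is isomorphic to $C\oplus D^*$, where $C$ and $D$ are resolutions of $H_0(M)$ and $H_1(M)$. If $C$ and $C'$ resolve the same object, then $C\oplus K_{C_0'}\cong C'\oplus K_{C_0}$.
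\end{lemma}

\begin{proof}
As $\im d_i$ is projective, we can write $M_i=\ker d_i\oplus M_i'$. Take $C=(M_1'\to\ker d_0)$ and $D=(M_0'\to\ker d_1)$.

The second claim is Schanuel's lemma. Let $p,p'$ be the augmentations, and choose $h$ with $ph=p'$. The automorphism $(x,y)\mapsto(x+hy,y)$ of $C_0\oplus C_0'$ identifies the resolution $\ker(p,p')\hookrightarrow C_0\oplus C_0'$ with $C\oplus K_{C_0'}$. By symmetry this resolution is also isomorphic to $C'\oplus K_{C_0}$.
\end{proof}

In particular, the acyclic complexes are the sums $K_P\oplus K_{P'}^*$, and the shift-invariant ones are those with $P\cong P'$.

\subsection{Extensions}
For complexes $M,N$, let $Z(M,N)$ be the space of pairs $s=(s_i\colon M_i\to N_{i+1})$ with $ds+sd=0$. Each $s$ defines an extension $L_s=N\oplus M$, with differential $\left(\begin{smallmatrix}d&s\\0&d\end{smallmatrix}\right)$. Every extension of $M$ by $N$ splits in each degree, so there is an exact sequence
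\[0\to\Hom(M,N)\to\bigoplus_{i\in\Z_2}\Hom(M_i,N_i)\xrightarrow{\,h\mapsto dh-hd\,}Z(M,N)\to\Ext^1(M,N)\to0.\]
The direct sum has dimension $\la M_0,N_0\ra+\la M_1,N_1\ra$. Hence \eqref{def} becomes
\begin{equation}\label{prod}
[M][N]=t^{-\la M_0,N_0\ra-\la M_1,N_1\ra}\sum_{s\in Z(M,N)}[L_s].
\end{equation}

The map $s\mapsto s_1$ identifies $Z(K_P,M)$ with $\Hom(P,M_0)$, and $Z(M,K_P)$ with $\Hom(M_1,P)$. All these $s$ have the form $dh-hd$, because $K_P$ is contractible. Therefore
\begin{equation}\label{K}
[K_P][M]=t^{\la P,\hat M\ra}[K_P\oplus M],\qquad[M][K_P]=t^{-\la\hat M,P\ra}[K_P\oplus M].
\end{equation}
Shifting gives the same formulas for $K_P^*$, with the exponents negated.

It follows that $[K_P][K_P^*]=[K_P\oplus K_P^*]$ is central. Setting these elements equal to $1$ already makes every acyclic class invertible, so no localization is required:
\begin{equation}\label{quot}
\DHred=\Htw\big/\operatorname{span}\big\{[K_P\oplus K_P^*\oplus M]-[M]\big\}.
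\end{equation}
By \eqref{K}, the rule $\hat P\mapsto[K_P]$ extends to a homomorphism $\alpha\mapsto K_\alpha$ from $K(\A)$ to the units of $\DHred$, and
\begin{equation}\label{weight}
K_\alpha^*=K_{-\alpha},\qquad K_\alpha[M]=t^{(\alpha,\hat M)}[M]K_\alpha.
\end{equation}

\subsection{A basis}
For a complex $M$, put
\[\rho(M)=\widehat{\im d_1}-\widehat{\im d_0},\qquad E(M)=t^{\la\rho(M),\hat M\ra}K_{-\rho(M)}[M]\in\DHred.\]

\begin{lemma}\label{basis}
The element $E(M)$ depends only on the isomorphism classes of $A=H_0(M)$ and $B=H_1(M)$. Denote it by $E_{A,B}$. The elements $K_\alpha E_{A,B}$ form a basis of $\DHred$.
\end{lemma}

\begin{proof}
Adding $K_P$ or $K_P^*$ to $M$ changes $\rho(M)$ by $\hat P$ or $-\hat P$ respectively, and by \eqref{K} it leaves $E(M)$ unchanged. The first claim now follows from Lemma \ref{split}.

Every triple $(\alpha,A,B)$ equals $(\rho(M),H_0(M),H_1(M))$ for some $M$, and then $[M]$ is a nonzero multiple of $K_\alpha E_{A,B}$. So these elements span. The linear map sending $[M]$ to its triple, in the vector space with the triples as basis, descends to the quotient \eqref{quot}. So they are independent.
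\end{proof}

Note that $E_{A,B}^*=E_{B,A}$. We write $E_A=E_{A,0}$ and $F_A=E_{0,A}=E_A^*$.

\subsection{Two products}

\begin{lemma}\label{products}
For all $A,B\in\A$,
\begin{align}
E_AE_B&=t^{\la A,B\ra}\sum_{[L]}\frac{|\Ext^1(A,B)_L|}{|\Hom(A,B)|}\,E_L,\label{EE}\\
E_AF_B&=\sum_{f\colon A\to B}t^{\la\im f,\,\hat A-\hat B\ra}\,K_{-\widehat{\im f}}\;E_{\ker f,\,\coker f}.\label{EF}
\end{align}
\end{lemma}

\begin{proof}
For any complexes $M,N$, put $\gamma_s=\rho(L_s)-\rho(M)-\rho(N)$. Substituting the definition of $E(-)$ into \eqref{prod}, and using \eqref{weight}, gives
\begin{gather*}
E(M)E(N)=t^{e(M,N)}\sum_{s\in Z(M,N)}t^{-\la\gamma_s,\hat M+\hat N\ra}K_{\gamma_s}E(L_s),\\
e(M,N)=\la\hat M,\rho(N)\ra-\la\rho(M),\hat N\ra-\la M_0,N_0\ra-\la M_1,N_1\ra.
\end{gather*}
Now let $M$ and $N$ be resolutions of $A$ and $B$. Then $\rho(M)=\hat M_1$ and $\rho(N)=\hat N_1=-\rho(N^*)$, whence
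\[e(M,N)=-\la A,B\ra-2\la M_1,N_0\ra,\qquad e(M,N^*)=-2\la M_0,N_1\ra.\]

An element of $Z(M,N)$ has $s_0=0$ and arbitrary $s_1\in\Hom(M_1,N_0)$. The complex $L_s$ resolves the extension of $A$ by $B$ given by the image of $s_1$ under the linear surjection $\Hom(M_1,N_0)\to\Ext^1(A,B)$, and $\gamma_s=0$. So $E_AE_B$ is $t^{-\la A,B\ra}$ times the average of $E_L$ over all extension classes. This is \eqref{EE}.

An element of $Z(M,N^*)$ is a morphism of resolutions $M\to N$, and each $f\colon A\to B$ has exactly $|\Hom(M_0,N_1)|=t^{-e(M,N^*)}$ such lifts. The complex $L_s$ is the mapping cone
\[M_1\hookrightarrow M_0\oplus N_1\to N_0,\]
with its grading reduced modulo $2$. Its homology is $H_0=\ker f$ and $H_1=\coker f$. The two maps displayed have images of classes $\hat M_1$ and $\hat N_1+\widehat{\im f}$, so $\gamma_s=-\widehat{\im f}$. This gives \eqref{EF}.
\end{proof}

By \eqref{EE}, the $E_A$ span a subalgebra $\HH$, which is a copy of the twisted Hall algebra of $\A$. It is graded by $|E_A|=\hat A$, with finite-dimensional pieces $\HH_\alpha$.

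In \eqref{EF} the term $f=0$ is $E_{A,B}$, and all other terms have $\dim\ker f<\dim A$. So the elements $K_\alpha E_AF_B$ are unitriangular with respect to the basis of Lemma \ref{basis}. In other words, we have a linear isomorphism
\begin{equation}\label{tri}
\C[K(\A)]\otimes\HH\otimes\HH\longrightarrow\DHred,\qquad\alpha\otimes x\otimes y\mapsto K_\alpha\,x\,y^*.
\end{equation}

\subsection{The commutator formula}
Give $\HH$ the Hermitian inner product $\{-,-\}$ for which the $E_A$ are orthogonal and $\|E_A\|^2=|\Aut A|$. Let $r_i$ and $r_i'$ be the adjoints of right and left multiplication by $E_{S_i}$. By \eqref{count} and \eqref{EE}, the number $\{E_AE_B,E_L\}$ is $t^{\la A,B\ra}$ times the number of exact sequences $0\to B\to L\to A\to0$. Thus
\begin{equation}\label{r}
r_i(E_A)=\sum_{g\colon S_i\hookrightarrow A}t^{\la\coker g,S_i\ra}E_{\coker g},\qquad
r_i'(E_A)=\sum_{f\colon A\twoheadrightarrow S_i}t^{\la S_i,\ker f\ra}E_{\ker f}.
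\end{equation}
In particular $r_i(E_{S_j})=r_i'(E_{S_j})=(q-1)\delta_{ij}$.

\begin{lemma}\label{comm}
For $x,y\in\HH$ we have
\begin{gather}
[x,F_{S_i}]=K_{-\alpha_i}\,r_i'(x)-r_i(x)\,K_{\alpha_i},\label{key}\\
r_i(xy)=x\,r_i(y)+t^{(\alpha_i,|y|)}r_i(x)\,y,\qquad r_i'(xy)=r_i'(x)\,y+t^{(\alpha_i,|x|)}x\,r_i'(y).\label{leib}
\end{gather}
\end{lemma}

\begin{proof}
Nonzero maps into $S_i$ are surjective, and nonzero maps out of $S_i$ are injective. So \eqref{EF} and its shift give
\begin{align*}
E_AF_{S_i}&=E_{A,S_i}+K_{-\alpha_i}r_i'(E_A),\\
F_{S_i}E_A&=E_{A,S_i}+\sum_{g\colon S_i\hookrightarrow A}t^{-\la S_i,\coker g\ra}K_{\alpha_i}E_{\coker g}=E_{A,S_i}+r_i(E_A)K_{\alpha_i}.
\end{align*}
Subtracting proves \eqref{key}. Now insert \eqref{key} into $[xy,F_{S_i}]=x[y,F_{S_i}]+[x,F_{S_i}]y$. The subspaces $K_{-\alpha_i}\HH$ and $\HH K_{\alpha_i}$ are independent by Lemma \ref{basis}, and the two components of the resulting identity are \eqref{leib}.
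\end{proof}

\section{Generators and relations}

Let $T$ be the free algebra on $\theta_1,\dots,\theta_n$, graded by $|\theta_i|=\alpha_i$, and let $J\subset T$ be the ideal generated by the Serre elements. In this section we determine the kernel of the homomorphism
\[\pi\colon T\longrightarrow\HH,\qquad\theta_i\mapsto E_{S_i}/(q-1),\]
decide when it is surjective, and deduce the main theorem.

\subsection{Serre relations}
Define $r_i$ and $r_i'$ on $T$ by \eqref{leib} and $r_i(\theta_j)=r_i'(\theta_j)=\delta_{ij}$. By Lemma \ref{comm} they commute with $\pi$. If $\sigma$ is the anti-automorphism of $T$ that reverses words, then $r_i'=\sigma r_i\sigma$. We shall use the following observation three times:
\begin{equation}\label{pos}
\text{an element of $\pi(T)$ killed by every $r_i$ is a scalar.}
\end{equation}
Indeed, its part of positive degree lies in $\sum_i\HH E_{S_i}$ and is orthogonal to that subspace.

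For $y\in T$ put $\ad_iy=\theta_iy-t^{(\alpha_i,|y|)}y\theta_i$. The $q$-binomial theorem says that $u_{ij}=\ad_i^{1-a_{ij}}\theta_j$, and \eqref{leib} gives
\begin{align}
r_k(\ad_iy)&=\theta_i\,r_k(y)-t^{(\alpha_i,|y|+\alpha_k)}r_k(y)\,\theta_i,\label{ad1}\\
r_i'(\ad_iy)&=(1-q^{(\alpha_i,|y|)})\,y+q\ad_ir_i'(y).\label{ad2}
\end{align}

\begin{lemma}\label{serre}
The ideal $J$ is contained in $\ker\pi$, and is preserved by $\sigma$, $r_k$ and $r_k'$.
\end{lemma}

\begin{proof}
For $i\ne j$, induction on $m$ using \eqref{ad1} shows that
\begin{equation}\label{rad}
r_k(\ad_i^m\theta_j)=\delta_{jk}\prod_{p=0}^{m-1}(1-q^{a_{ij}+p})\;\theta_i^m.
\end{equation}
Hence every $r_k$ kills $u_{ij}$. So $r_k$ preserves $J$, and $\pi(u_{ij})=0$ by \eqref{pos}. Since $\sigma(u_{ij})=\pm u_{ij}$, the maps $\sigma$ and $r_k'$ also preserve $J$.
\end{proof}

\subsection{The kernel}

\begin{lemma}\label{chamber}
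If a nonzero $x\in T/J$ of degree $\alpha$ satisfies $r_i(x)=r_i'(x)=0$, then $(\alpha,\alpha_i)\le0$.
\end{lemma}

\begin{proof}
Let $V\subset T/J$ be the subalgebra generated by the elements $\ad_i^m\theta_j$ with $j\ne i$ and $m\ge0$. We have
\[\ad_i(yz)=(\ad_iy)z+t^{(\alpha_i,|y|)}y\ad_iz.\]
So $\ad_i$ preserves $V$, and by the Serre relations it is locally nilpotent there. Also $r_i(V)=0$ by \eqref{rad}.

The subspace $\sum_mV\theta_i^m$ contains $1$ and is stable under left multiplication by every $\theta_k$, so it is all of $T/J$. Write $x=y_0+y_1\theta_i+\dots+y_m\theta_i^m$ with all $y_p\in V$ and $y_m\ne0$. Since $r_i(\theta_i^p)=(1+q+\dots+q^{p-1})\theta_i^{p-1}$, the element $r_i^m(x)$ is a positive multiple of $y_m$. Hence $m=0$ and $x\in V$.

It follows that $x_p=\ad_i^px$ vanishes for large $p$. Put $c=(\alpha,\alpha_i)$. By \eqref{ad2},
\[r_i'(x_{p+1})=\lambda_px_p,\qquad\lambda_0=1-q^c,\qquad\lambda_p=1-q^{c+2p}+q\lambda_{p-1}.\]
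If $c>0$ then every $\lambda_p$ is negative, so no $x_p$ vanishes. Thus $c\le0$.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of $\pi$ is $J$.
\end{lemma}

\begin{proof}
Suppose not, and choose a homogeneous $x\in\ker\pi\setminus J$ whose degree $\alpha$ has least height. Then $\alpha\ne0$, and all $r_i(x)$ and $r_i'(x)$ lie in $J$. By Lemma \ref{chamber} we have $(\alpha,\alpha_i)\le0$ for all $i$, so $(\alpha,\alpha)\le0$. We obtain a contradiction by showing that $(\alpha,\alpha)=2\hgt\alpha$.

Give $T\otimes T$ the product $(a\otimes b)(c\otimes d)=t^{(|b|,|c|)}ac\otimes bd$. Let $\Delta\colon T\to T\otimes T$ be the homomorphism with $\Delta\theta_i=\theta_i\otimes1+1\otimes\theta_i$. The operator $1\otimes r_i$ obeys the same Leibniz rule as $r_i$, so checking on generators gives $(1\otimes r_i)\Delta=\Delta r_i$.

We claim that $(\pi\otimes\pi)\Delta y=0$ for every homogeneous $y\in\ker\pi$. By induction on the height, applied to $r_i(y)$, this element is killed by every $1\otimes r_i$. By \eqref{pos} it therefore equals its component in $\HH\otimes1$, which is $\pi(y)\otimes1=0$. This proves the claim. As $\ker\pi$ and $J$ agree in heights below $\hgt\alpha$, we conclude that
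\begin{equation}\label{prim}
\Delta x\in x\otimes1+1\otimes x+J\otimes T+T\otimes J.
\end{equation}

Define the antipode $\omega\colon T\to T$ by
\[\omega(y)=(-1)^{\hgt\beta}\,t^{(\beta,\beta)/2-\hgt\beta}\,\sigma(y),\qquad\beta=|y|.\]
It preserves $J$ and satisfies $\omega(y\theta_i)=-t^{(|y|,\alpha_i)}\theta_i\,\omega(y)$. If $\Delta y=\sum y'\otimes y''$, then
\[\Delta(y\theta_i)=\sum\big(t^{(|y''|,\alpha_i)}y'\theta_i\otimes y''+y'\otimes y''\theta_i\big),\]
and the map $a\otimes b\mapsto a\,\omega(b)$ kills each summand. This map therefore kills $\Delta x$, and \eqref{prim} gives $x+\omega(x)\in J$.

So the image of $x$ in $T/J$ is an eigenvector of $\sigma$ with eigenvalue $\pm t^{\hgt\alpha-(\alpha,\alpha)/2}$. Since $\sigma^2=1$ and $t>1$, the exponent is zero.
\end{proof}

\subsection{The image}

\begin{lemma}\label{onto}
If $Q$ is Dynkin, then $\pi$ is surjective.
\end{lemma}

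\begin{proof}
Otherwise take $\alpha$ of least height with $\HH_\alpha\not\subset\pi(T)$, and a nonzero $x\in\HH_\alpha$ orthogonal to $\pi(T)$. By minimality, $\HH_{\alpha-\alpha_i}E_{S_i}$ and $E_{S_i}\HH_{\alpha-\alpha_i}$ lie in $\pi(T)$, so $r_i(x)=r_i'(x)=0$. Adjointness and \eqref{leib} give
\[\|xE_{S_i}\|^2=\|E_{S_i}x\|^2=(q-1)\|x\|^2,\qquad\{xE_{S_i},E_{S_i}x\}=t^{(\alpha,\alpha_i)}(q-1)\|x\|^2.\]
By the Cauchy--Schwarz inequality, $(\alpha,\alpha_i)\le0$ for all $i$. Then $(\alpha,\alpha)\le0$ with $\alpha\neq 0$, which contradicts positive definiteness.
\end{proof}

\begin{lemma}\label{notonto}
If $Q$ is not Dynkin, then $\pi$ is not surjective.
\end{lemma}

\begin{proof}
Choose an extended Dynkin subquiver $Q'$, and extend its representations by zero to $Q$. Let $W_m\subset\HH$ be spanned by the elements $E_X$, with $X$ a simple regular representation of $Q'$ of dimension vector $m\delta$. By fact (c) of Section \ref{tame}, $\dim W_m$ grows exponentially with $m$.

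Consider a quotient $X/S_i$ of such an $X$ by a simple subrepresentation. Each indecomposable summand $Y$ of $X/S_i$ has positive defect. Indeed, (b) excludes negative defect, and if $Y$ were regular then the kernel of $X\to Y$ would be a nonzero proper regular subobject of $X$. Since $\partial(X/S_i)=-\partial(S_i)$, the number of summands is bounded independently of $m$. By (a), each summand is determined by its dimension vector, which is at most $m\delta$. So the number of isomorphism classes of such quotients is bounded by a polynomial in $m$.

By \eqref{r}, the rank of $(r_1,\dots,r_n)\colon W_m\to\HH^{\oplus n}$ is then also polynomially bounded. For large $m$ this map kills a nonzero element, and by \eqref{pos} that element is not in $\pi(T)$.
\end{proof}

\subsection{Quantum enveloping algebras}\label{final}
We can now prove Theorem \ref{main}, with the same map $R$ as in \cite{Br}.

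\begin{thm}
The assignments
\[E_i\mapsto\frac{E_{S_i}}{q-1},\qquad F_i\mapsto\frac{-t\,F_{S_i}}{q-1},\qquad K_i^{\pm1}\mapsto K_{\pm\alpha_i}\]
define an injective algebra homomorphism $R\colon\Ug\to\DHred$. It is surjective if and only if $Q$ is Dynkin.
\end{thm}

\begin{proof}
By \eqref{key} we have $[E_{S_i},F_{S_j}]=\delta_{ij}(q-1)(K_{-\alpha_i}-K_{\alpha_i})$. Together with \eqref{weight} this gives the relations \eqref{rels}. The Serre relations hold by Lemma \ref{serre} and its shift. So $R$ is well defined.

Relations \eqref{rels} allow any word in the generators to be reordered, so the linear map
\[\mu\colon\C[K(\A)]\otimes T/J\otimes T/J\longrightarrow\Ug,\qquad\Big(\sum m_i\alpha_i\Big)\otimes x\otimes y\mapsto\prod K_i^{m_i}\cdot x(E)\,y(F)\]
is surjective. The composite $R\mu$ is
\[\alpha\otimes x\otimes y\mapsto(-t)^{\hgt|y|}\,K_\alpha\,\pi(x)\,\pi(y)^*.\]
By \eqref{tri} and Lemma \ref{kernel}, this composite is injective. Hence $R$ is injective. By \eqref{tri} again, $R$ is surjective exactly when $\pi$ is, and by Lemmas \ref{onto} and \ref{notonto} this happens exactly when $Q$ is Dynkin.
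\end{proof}

\end{document}
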